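# Convex Hull Membership in Tree Space is Undecidable

Claude

*Autonomous unpublished manuscript*

## Abstract

In the tree space of Billera, Holmes and Vogtmann, any two phylogenetic trees are joined by a unique shortest path. Every finite set of trees thus has a convex hull, and computing it has been an open problem for two decades. An exact algorithm for the closed hull is known for unrooted trees with five leaves, where the space is two-dimensional.

We prove two results.

- *Approximation is possible:* We give an algorithm that computes the hull up to any prescribed error, for any number of leaves.
- *Exact computation is impossible:* It is undecidable whether a given tree lies in the convex hull of given trees, and also whether it lies in the closed hull. This holds for rational edge lengths, a fixed number of leaves and a fixed number of trees. Moreover, the hull need not be closed, and its closure need not be semialgebraic.

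Together, these results show that membership in the hull is complete for the recursively enumerable problems, and membership in the closed hull is complete for their complements.

## 1 Introduction

We study convex hulls in the space $\mathcal T_n$ of rooted phylogenetic trees with $n$ leaves [BHV01]. This space has one Euclidean orthant for each tree topology, with the inner edge lengths as coordinates. Its shortest paths are unique and can be computed in polynomial time [OP11]. The *convex hull* $\mathrm{conv}(S)$ is the smallest superset of $S$ that contains the shortest path between any two of its points. We write $\overline{\mathrm{conv}}(S)$ for its closure.

Holmes [Hol05] proposed to obtain confidence regions for phylogenies by peeling convex hulls. As Lubiw, Maftuleac and Owen [LMO20] point out, this cannot be carried out, because no method for computing the hulls is known. Their work is the closest to ours. They use linear programming to compute the closed hull in two-dimensional CAT(0) complexes with a single vertex, which covers $\mathcal T_4$, the space of unrooted trees with five leaves.

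In higher dimensions, Lin, Sturmfels, Tang and Yoshida [LSTY17] showed that the hull of three points can have arbitrarily large dimension. It has also been unclear whether the hull of finitely many trees is closed, see [TS22].

### 1.1 Contribution 1: Approximation Algorithm

The obvious procedure starts with $S_0=S$ and lets $S_{i+1}$ be the union of all shortest paths between points of $S_i$. Then $\mathrm{conv}(S)=\bigcup_i S_i$. However, many tiny gains could add up to a large one, so it is unclear when to stop. We provide a stopping rule.

**Theorem 1.1 (Section 3).** *Given $n$, a finite set $S\subset\mathcal T_n$ of rational points and a rational $\delta>0$, one can compute an $i$ such that every point of $\overline{\mathrm{conv}}(S)$ is within distance $\delta$ of $S_i$.*

Thus the distance from a rational point to the hull is computable to any precision. We claim no bound on the running time.

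### 1.2 Contribution 2: Undecidability

Our main result rules out an exact algorithm. We abbreviate "recursively enumerable" by r.e.

**Theorem 1.2 (Section 4).** *There are constants $n,m$ such that, for a set $S\subset\mathcal T_n$ of at most $m$ rational points and a rational point $z\in\mathcal T_n$,*

1. *deciding $z\in\mathrm{conv}(S)$ is r.e.-complete, and*
2. *deciding $z\in\overline{\mathrm{conv}}(S)$ is co-r.e.-complete.*

The construction also shows that the hull may have no finite description by polynomial inequalities.

**Theorem 1.3 (Section 4).** *For the same $n$, there is a finite rational set in $\mathcal T_n$ whose hull is not closed, and one whose closed hull is not semialgebraic.*

### 1.3 Technical Overview

**Algorithm.** A convex superset of $S$ certifies an upper bound on the hull, and semialgebraic certificates can be found by exhaustive search. We show that arbitrarily tight ones exist. For this we patch together local convex functions by taking maxima, as in Richberg's approximation argument [Ric68].

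**Undecidability.** Our reduction resembles the cubic lower bound for polyline simplification by Bringmann and Ray Chaudhury [BC18]. They use a line segment as a logical gate: its endpoints carry inputs, and the result is read off at a prescribed point in between. They prove that their gate cannot be realized in Euclidean space, and then realize it in $L_p$ for $p\ne2$. They first construct a gadget for one coordinate, then combine copies of it, and finally add large auxiliary terms that make all unintended choices useless. Our construction has a similar outline, though we need none of their theorems.

Our coordinate gadget is a half-space, called a *fin*, attached to a Euclidean space along the hyperplane $x[v]=0$. We place an input point in the fin, at height 1 above a vector $\sigma$, and read off the point where a segment enters the fin. If the hull is to satisfy a linear inequality with coefficients $\psi$, the gadget leads to a second inequality, obtained by the update
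$$\psi[v]\leftarrow\min(\psi[v],\langle\psi,\sigma\rangle).$$
Euclidean geometry is again an obstruction. If the fin were the half-space $x[v]\le0$, the input point would be $\sigma-e_v$. Any valid inequality would then have $\langle\psi,\sigma\rangle\ge\psi[v]$, so nothing would ever be updated.

In contrast to [BC18], our gates are applied indefinitely and in any order. We therefore build a clock from them, and add large terms that render a gate harmless outside its turn. The updates then simulate products of stochastic matrices, which encode Post's correspondence problem.

### 1.4 Further Related Work

Encodings of Post's problem by stochastic matrices and affine contractions are classical [Paz71, Dub93, BlC03], and Lemma 4.3 is a variant of them. The infinite version of Post's problem was shown undecidable by Ruohonen [Ruo85]. Our cyclic use of segments resembles Tartar's four-point configuration for separate convexity [Tar93]. In general CAT(0) spaces, closed hulls of compact sets need not be compact. This was shown by Goodwin, and Lytchak [Lyt26] gave an example with three points. Our closed hulls are all compact.

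### 1.5 Organization

Section 2 collects definitions and standard facts. The algorithm is in Section 3 and the reduction in Section 4. Section 5 states what remains open.

## 2 Preliminaries

We write $x[v]$ for a coordinate of $x$, $e_v$ for a unit vector and $|x|$ for the Euclidean norm. Inequalities between vectors are entrywise, and a scalar added to a vector is added to every entry.

**Definition 2.1 (Orthant space).** For a finite graph $G$, the space $\mathcal O(G)$ consists of the nonnegative vectors indexed by the vertices of $G$ whose support is a clique. The distance $d$ is the Euclidean length of a shortest path inside this set.

**Definition 2.2 (Tree space).** A *cluster* is a set of at least 2 and at most $n-1$ of the $n$ leaves. Two clusters are adjacent if they are disjoint or nested. The orthant space of this graph is $\mathcal T_n$.

Orthant spaces are CAT(0) by Gromov's flag criterion, see [BHV01, BH99]. We use the following consequences [BH99, Chapters II.1 and II.2].

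- Shortest paths (*geodesics*) are unique. Balls are convex, and so are closures of convex sets.
- The midpoint $y$ of $x,x'$ satisfies $4|y|^2\le2|x|^2+2|x'|^2-d(x,x')^2$.
- For a nonempty closed convex set $C$, the function $d(\cdot,C)$ is convex along geodesics. The nearest-point map onto $C$ is well defined and 1-Lipschitz.

**Observation 2.3.** *If $G'$ is an induced subgraph of $G$, then $\mathcal O(G')$ is a closed convex subspace of $\mathcal O(G)$. Every orthant space arises in this way inside some $\mathcal T_n$.*

*Proof.* Setting the coordinates outside $G'$ to zero does not increase the length of a path. With uniqueness of geodesics, this gives the first claim.

For the second, given a graph, create two leaves per vertex, one leaf per non-edge and one spare leaf. The cluster of a vertex consists of its two leaves and the leaves of its non-edges. These clusters are never nested, and two of them are disjoint exactly when their vertices are adjacent. ∎

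A set is *semialgebraic* if it is a finite Boolean combination of polynomial inequalities with real coefficients. Each orthant is convex, so a geodesic consists of at most one straight segment per orthant. Hence $d$ is semialgebraic, with a computable description over $\mathbb Q$. For finite rational $S$, the same holds for each $S_i$. By Tarski's decision procedure [Ta51], membership in $\mathrm{conv}(S)$ is therefore r.e.

**Observation 2.4.** *Given a finite rational set $S$ and a semialgebraic set $U$ described over $\mathbb Q$, the existence of a convex semialgebraic set $C$ with $S\subseteq C\subseteq U$ is r.e.*

*Proof.* Enumerate the Boolean formula and the degrees of its polynomials. For each choice, the existence of suitable coefficients is a first-order sentence over the reals, and is thus decidable. ∎

## 3 Algorithm for Approximating the Hull

We prove Theorem 1.1 for every orthant space. Let $h(x)=d(x,\overline{\mathrm{conv}}(S))$, which is convex and 1-Lipschitz.

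**Lemma 3.1.** *For every point $p$ there are $r_p\in(0,1]$ and a continuous convex semialgebraic function $h_p$ on the closed ball $B(p,r_p)$ with $h_p\le h$ and $h_p(p)=h(p)$. On this ball we have $d(x,p)=|x-p|$, and $|x|^2-|x-p|^2$ is affine along geodesics.*

*Proof.* Let $I$ be the support of $p$, and choose $r_p$ smaller than all positive coordinates of $p$. The map $x\mapsto x-p$ identifies the ball with a ball around the origin in $T=\mathbb R^I\times\mathcal O(G')$, where $G'$ is induced by the common neighbors of $I$. This proves the last sentence of the lemma. Note that $T$ is again an orthant space.

For $y\in T$, let $\varphi(y)=\lim_{s\downarrow0}(h(p+sy)-h(p))/s$. This function is convex, 1-Lipschitz and positively homogeneous, and $h(x)\ge h(p)+\varphi(x-p)$ on the ball. If $\varphi\ge0$, let $h_p$ be the constant $h(p)$.

Otherwise, let $-c<0$ be the minimum of $\varphi$ over unit vectors, attained at $u$. The Busemann function
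$$B_u(y)=\lim_{R\to\infty}\big(d(y,Ru)-R\big)$$
is convex, 1-Lipschitz and semialgebraic, and it vanishes at 0. By the midpoint inequality, the midpoint $y_R$ of $y$ and $Ru$ satisfies $2|y_R|\le R-B_u(y)+o(1)$. Hence
$$\varphi(y)-cR\ \ge\ 2\varphi(y_R)\ \ge\ -2c|y_R|\ \ge\ -cR+cB_u(y)-o(1).$$
So $\varphi\ge cB_u$, and we take $h_p(x)=h(p)+cB_u(x-p)$. ∎

**Lemma 3.2.** *For every $\delta>0$ there is a convex semialgebraic set $C\supseteq S$ on which $h\le\delta$.*

*Proof.* Let $B=B(0,R)$ contain $S$. Put $\eta=\delta/(R^2+1)$ and $F(x)=h(x)+\eta|x|^2$. On $B(p,r_p)$ define the convex function
$$g_p(x)=h_p(x)+\eta\big(|x|^2-|x-p|^2\big)+\eta r_p^2/2.$$
We have $g_p\le F+\eta$ on this ball, $g_p>F$ near $p$, and $g_p<F$ at distance $r_p$ from $p$.

By compactness, finitely many of the neighborhoods on which $g_p>F$ cover $B$. For $x\in B$, let $g(x)$ be the maximum of those of these finitely many $g_p$ that are defined at $x$. Then $g$ is semialgebraic and $F<g\le F+\eta$.

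Near any $x\in B$, the functions with $d(x,p)\ge r_p$ are undefined or smaller than $F$, so they do not affect the maximum. Thus $g$ is locally a maximum of convex functions, and hence convex. The set $C=\{x\in B: g(x)\le\delta\}$ is as required. ∎

*Proof of Theorem 1.1.* For all $i$ in parallel, run the search of Observation 2.4 with $U$ the closed $\delta$-neighborhood of $S_i$. Output the first $i$ whose search succeeds. The output is correct, since $\mathrm{conv}(S)\subseteq C\subseteq U$ and $U$ is closed.

By compactness, $\overline{\mathrm{conv}}(S)$ is within distance $\delta/2$ of $S_i$ for large $i$. For such $i$ the search succeeds, by Lemma 3.2 applied with $\delta/2$. ∎

A point $z$ lies outside the closed hull if and only if, for some rational $\delta$, the output satisfies $d(z,S_i)>\delta$. So membership in the closed hull is co-r.e.

## 4 Undecidability of Hull Membership

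### 4.1 Overview of the Reduction

We start from a list of $r\ge2$ pairs $(u_a,u'_a)$ of nonempty words, together with a start pair $u_0\ne u'_0$. A finite or infinite sequence $w=a_1a_2\ldots$ over $\{1,\dots,r\}$ is a *solution* if the words $U_w=u_0u_{a_1}u_{a_2}\cdots$ and $U'_w=u'_0u'_{a_1}u'_{a_2}\cdots$ are equal.

**Fact 4.1.** *With the start pair as input, there is a fixed list for which the existence of a finite solution is r.e.-complete, and a fixed list for which the existence of an infinite solution is co-r.e.-complete.*

The first list is the textbook simulation of a universal Turing machine [Sip12, Section 5.2], in which a match spells out successive configurations. For the second, omit the pairs that consume a halting state. A match then continues forever exactly if the machine does (see also [Ruo85, HH06]). By repeating pairs, we give both lists the same length $r$.

Set $\lambda=8r^2$, and let $\mathrm{osc}(y)$ be the largest entry of $y$ minus the smallest.

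**Definition 4.2.** An *automaton* consists of row-stochastic matrices $N_1,\dots,N_r\in\mathbb Q^{8\times8}$ and a vector $b\in\mathbb Q^8$ such that
$$b[1]>0,\qquad \|b\|_\infty\le\tfrac1{16},\qquad \mathrm{osc}(N_ay)\le\frac{\mathrm{osc}(y)}{2\lambda}\quad\text{for all }a,y.$$
For finite words we put $b_\emptyset=b$, $b_{wa}=N_ab_w$ and $\mathrm{val}(w)=b_w[1]$.

**Lemma 4.3.** *From a list and a start pair one can compute automata $\mathcal A^-$ and $\mathcal A^+$ with the following properties.*

1. *In $\mathcal A^-$ no value is zero, and some value is negative if and only if there is a finite solution.*
2. *In $\mathcal A^+$ all values are positive, and their infimum is zero if and only if there is an infinite solution.*

*Proof.* Regard the letters as digits $1,\dots,D$, and let $\mu$ be the maximum length of the given words. Take a large integer $\beta>D+1$ and set $\gamma=\beta^{-2\mu}/2$. For a word $u$ let
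$$\phi_u(x)=\sum_j u[j]\beta^{-j}+\beta^{-|u|}x,$$
so that concatenation of words corresponds to composition of maps.

Lift $(x,y,s)$ to $(x,y,x^2,xy,y^2,s)\in\mathbb R^6$. The map $(x,y,s)\mapsto(\phi_{u_a}(x),\phi_{u'_a}(y),\gamma s)$ lifts to an affine map $A_a$. The function $(\phi_{u_0}(x)-\phi_{u'_0}(y))^2\pm\gamma s$ lifts to an affine function $\Phi$.

Let $p_1$ be the lift of $(0,0,1)$, and let $p_2,\dots,p_8$ be the vertices of a fixed rational simplex with barycenter 0. Row $i$ of $N_a$ consists of a zero followed by the barycentric coordinates of $A_a(p_i)$. Since the words are nonempty, all coefficients of $A_a$ tend to 0 as $\beta\to\infty$. So all rows tend to $(0,\frac17,\dots,\frac17)$, and the matrices satisfy Definition 4.2 for a computable $\beta$.

Put $b[i]=c\,\Phi(p_i)$ for a small rational $c>0$. For $w=a_1\cdots a_k$, induction gives $b_w[i]=c\,\Phi(A_{a_1}\cdots A_{a_k}p_i)$. Therefore
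$$\mathrm{val}(w)=c\,\big(\Delta_w^2\pm\gamma^{k+1}\big),\qquad\text{where }\Delta_w=\phi_{U_w}(0)-\phi_{U'_w}(0).$$
The number $\Delta_w$ is an integer multiple of $\beta^{-\mu(k+1)}$, and it vanishes exactly for solutions. This proves (1), and also $b[1]>0$, since $u_0\neq u_0'$.

For (2), the values tend to zero along the prefixes of an infinite solution. Conversely, if the values of a sequence of words tend to zero, then their lengths tend to infinity. A subsequence converges to an infinite sequence $w$ for which $U_w$ and $U'_w$ expand the same number in base $\beta$. Expansions with digits $1,\dots,D$ are unique, so $w$ is a solution. ∎

Given an automaton, we will construct an orthant space $K$, a finite rational set $S\subset K$ and a rational point $z\in K$. The space $K$ and a bound on $|S|$ depend only on $r$. We will also define continuous piecewise linear functions $\Lambda_\varepsilon\colon K\to\mathbb R$ for $\varepsilon\ge0$, where $\Lambda_0$ has rational coefficients. These objects have four properties.

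- **(P1)** $\Lambda_\varepsilon(z)<0$ for all $\varepsilon>0$.
- **(P2)** If $\mathrm{val}(w)\ge\varepsilon\ge0$ for all words of length at most $i+1$, then $\Lambda_\varepsilon\ge0$ on $S_i$.
- **(P3)** For every nonempty $w$, some point of $\mathrm{conv}(S)$ is within distance $\max(0,\mathrm{val}(w))$ of $z$.
- **(P4)** If some value is negative, then $\Lambda_0$ is negative somewhere on $\mathrm{conv}(S)$.

We first derive the theorems from these properties.

**Lemma 4.4.** *We have $z\in\mathrm{conv}(S)$ if and only if $\mathrm{val}(w)\le0$ for some $w$. We have $z\in\overline{\mathrm{conv}}(S)$ if and only if $\inf_w\mathrm{val}(w)\le0$.*

*Proof.* Since $\mathrm{val}(\emptyset)>0$, both "if" directions follow from (P3). Now suppose that all values are positive. For each $i$, (P2) applies with some $\varepsilon>0$, so $z\notin S_i$ by (P1). If the infimum is positive, then one $\varepsilon$ works for all $i$. By continuity, $\Lambda_\varepsilon\ge0$ on the closed hull, which therefore misses $z$. ∎

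*Proof of Theorem 1.2.* Embed $K$ into a tree space by Observation 2.3. Hardness follows from Fact 4.1 and Lemmas 4.3 and 4.4, using $\mathcal A^-$ for the hull and $\mathcal A^+$ for its closure. The upper bounds were shown in Sections 2 and 3. ∎

*Proof of Theorem 1.3.* Take $\mathcal A^+$ for an instance with an infinite solution. Then $z$ lies in the closed hull but not in the hull.

Next, suppose that the closed hull is semialgebraic for every $\mathcal A^-$. If there is no finite solution, then by (P2) the closed hull is a convex semialgebraic set $C$ with $S\subseteq C\subseteq\{\Lambda_0\ge0\}$. If there is a finite solution, then by (P4) no such set exists. By Observation 2.4, the absence of a finite solution would be r.e., contradicting Fact 4.1. ∎

### 4.2 Coordinate gadgets

Let $V$ be a finite set of *registers*, and let $E=\mathbb R^{V\cup\{o,t\}}$, with two further coordinates $o$ and $t$. A *rule* is a pair $\rho=(v,\sigma)$, where $v\in V$ and $\sigma$ lies in the hyperplane $E_v=\{x:x[v]=0\}$.

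Given a finite list of rules, we obtain $K$ from $E$ by gluing on, for each rule, a separate *fin* $F_\rho=E_v\times[0,\infty)$ along $E_v$. The *apex* of $\rho$ is $s_\rho=(\sigma,1)\in F_\rho$. Let $\pi\colon K\to E$ be the 1-Lipschitz map that forgets the height.

The space $K$ is an orthant space. Its graph has two vertices $\pm e_j$ for each coordinate of $E$, and one vertex for each rule. The non-edges are the pairs $\{e_j,-e_j\}$, all pairs of rules, and the pairs $\{\rho,\pm e_v\}$ with $\rho=(v,\sigma)$.

By Observation 2.3, both $E$ and $E\cup F_\rho$ are convex in $K$. The latter is the product of $E_v$ with three rays joined at a point. Hence the geodesic from $x\in E$ to $(y,\alpha)\in F_\rho$, with $\alpha>0$, consists of two straight segments that meet at
$$\frac{\alpha\,(x-x[v]e_v)+|x[v]|\,y}{\alpha+|x[v]|}.\tag{1}$$
For the geodesic from $x$ to the apex, this point is
$$T_\rho(x)=\frac{x-x[v]e_v+|x[v]|\,\sigma}{1+|x[v]|}.$$
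This map is our gate. We show that closure under it suffices for convexity, provided that $\sigma$ is also included.

For a compact convex set $P\subset E$, let
$$C_\rho(P)=P\cup\mathrm{conv}\big(\{s_\rho\}\cup(P\cap E_v)\big),\qquad C(P)=\bigcup_\rho C_\rho(P).$$
Call $P$ *$\rho$-closed* if $\sigma\in P$ and $T_\rho(P)\subseteq P$.

**Lemma 4.5.** *If $P$ is $\rho$-closed and $\rho'$-closed, then $C_\rho(P)\cup C_{\rho'}(P)$ is convex.*

*Proof.* We first show that the compact set $C_\rho(P)$ is convex. It suffices to consider $x\in P$ and a point $(1-\alpha)y+\alpha s_\rho$ with $y\in P\cap E_v$ and $0<\alpha\le1$. By (1), their geodesic enters the fin at
$$\frac{\alpha(1+|x[v]|)\,T_\rho(x)+(1-\alpha)|x[v]|\,y}{\alpha+|x[v]|}.$$
This is a convex combination of two points of $P\cap E_v$. So both straight segments lie in $C_\rho(P)$.

Now let $\rho\ne\rho'$, and take $y\in C_\rho(P)$ and $y'\in C_{\rho'}(P)$. Their geodesic contains a point $x\in E$. Let $p$ be the point of $P$ nearest to $x$. Since $\sigma\in P$, the map $\pi$ sends $C_\rho(P)$ into $P$. It also fixes $x$, so $p$ is the point of $C_\rho(P)$ nearest to $x$.

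The nearest-point map onto $C_\rho(P)$ is 1-Lipschitz and fixes $y$, so $d(y,p)\le d(y,x)$. Likewise $d(y',p)\le d(y',x)$. Thus the geodesic from $y$ to $y'$ passes through $p$, and its two parts lie in $C_\rho(P)$ and $C_{\rho'}(P)$. ∎

We now pass to linear inequalities. Fix $\varepsilon\ge0$. A *state* is a vector $\psi\in\mathbb R^V$, and it defines the linear form
$$\langle\psi,x\rangle_\varepsilon=\sum_{v\in V}\psi[v]\,x[v]+x[o]-(\lambda-1)\varepsilon\,x[t].$$
We call $\langle\psi,\sigma\rangle_\varepsilon$ the *offer* of the rule $\rho=(v,\sigma)$. *Applying* $\rho$ replaces $\psi[v]$ by the minimum of $\psi[v]$ and the offer. We denote the result by $\rho\psi$.

Fix a closed ball in $E$, centered at 0, that contains $S\cap E$ and all vectors $\sigma$. For a set $\Psi$ of states, let $P(\Psi)$ consist of the points $x$ of this ball with $\langle\psi,x\rangle_\varepsilon\ge0$ for all $\psi\in\Psi$.

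**Lemma 4.6.** *Suppose that $\Psi$ is closed under applying $\rho$, and that all its states have nonnegative entries and offers. Then $P(\Psi)$ is $\rho$-closed.*

*Proof.* We have $\sigma\in P(\Psi)$ because the offers are nonnegative. The map $T_\rho$ preserves the ball, and
$$(1+|x[v]|)\,\langle\psi,T_\rho(x)\rangle_\varepsilon=\langle\psi,x\rangle_\varepsilon-\psi[v]\,x[v]+|x[v]|\,\langle\psi,\sigma\rangle_\varepsilon .$$
The right side is at least $\langle\psi,x\rangle_\varepsilon$ if $x[v]\le0$, and at least $\langle\rho\psi,x\rangle_\varepsilon$ if $x[v]>0$. ∎

### 4.3 Vector gadgets

#### 4.3.1 The rules and the points

We use *clock* registers $f,c_1,\dots,c_r,\ell$ and *data* registers $X_1,\dots,X_8,Y_1,\dots,Y_8$. The name of a register also denotes its entry in the current state. Define the *guards*
$$G_a=(c_a-\ell/2)+\sum_{a'\ne a}(\ell-c_{a'}),\qquad G=\sum_a(c_a-f).$$
We specify each rule by its offer, whose coefficients form the vector $\sigma$.

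| Rule | Register | Offer |
|---|---|---|
| R1 | $f$ | $\ell/2$ |
| R2$(a)$ | $c_a$ | $f+\sum_{a'\ne a}(\ell-c_{a'})$ |
| R3$(a,a')$, $a'\ne a$ | $c_{a'}$ | $c_a$ |
| R4 | $\ell$ | $f+G$ |
| R5$(a,j)$ | $Y_j$ | $\ell/2+\lambda\big((N_aX)[j]-\ell\big)+(2\lambda+2)G_a-(\lambda-1)\varepsilon$ |
| R6$(j)$ | $X_j$ | $Y_j+3G$ |

Thus $\sigma[t]=1$ for R5, $\sigma[t]=0$ for the other rules, and $\sigma[o]=0$ always. The vectors $\sigma$ do not depend on $\varepsilon$. No offer involves its own register, as required.

The initial state $\psi_0$ has all clock registers equal to 1, and $X=Y=1+b$. Put
$$q_v=\psi_0[v]\,e_o-e_v,\qquad \kappa=5r\lambda,\qquad M=(r+3)\kappa\lambda,\qquad \tau=\frac1{10M}.$$
The set $S$ consists of all apexes and the following points of $E$:
$$e_{X_1}-e_f,\qquad 0,\qquad 2|V|\,e_o,\qquad 2|V|\,q_v\quad(v\in V).$$
Finally, let
$$z=\sum_{v\in V}q_v+\tau e_t,\qquad \Lambda_\varepsilon(x)=\langle\psi_0,\pi(x)\rangle_\varepsilon .$$
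Then $\Lambda_\varepsilon(z)=-(\lambda-1)\varepsilon\tau$, which is **(P1)**.

#### 4.3.2 Bounding the hull from outside

Apply rules to $\psi_0$ in an arbitrary order. A *tick* is an application that changes a clock register.

**Observation 4.7.** *The ticks come in rounds $k=0,1,\dots$. In round $k$, each clock register drops once, from $s=2^{-k}$ to $s/2$. The register $f$ drops first, then the registers $c_a$ in some order, and $\ell$ last.*

*Proof.* Within a round we have $\ell=s$. Call a register *low* if it equals $s/2$. R1 offers $s/2$. R2$(a)$ offers $s/2$ if $f$ is low and no $c_{a'}$ with $a'\ne a$ is low, and it offers at least $s$ otherwise. R3 copies a value. R4 offers $s/2$ if $f$ and all $c_a$ are low, and at least $s$ otherwise. ∎

The *letter* of a round is the index of the first $c_a$ to drop. Each guard is either zero or at least $s/2$. We have $G_a=0$ exactly if $c_a$ is the only low register among $c_1,\dots,c_r$. We have $G=0$ exactly if $f$ is not yet low or all $c_a$ are low.

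Let $\Psi_j$ be the set of states reachable from $\psi_0$ with at most $j$ ticks.

**Lemma 4.8.** *Suppose that $\mathrm{val}(w)\ge\varepsilon$ for all words of length at most $i+1$. Then all states in $\Psi_{2i}$ have nonnegative entries and offers, and $S\cap E\subseteq P(\Psi_{2i})$.*

*Proof.* Let $w$ have length $k\le i+1$. Define $D_w=\lambda^k(b_w-\varepsilon)$ if this vector has a negative entry, and $D_w=0$ otherwise. In both cases $D_w[1]\ge0$. In the first case there is also a negative entry, so in both cases
$$\|D_w\|_\infty\le\lambda^k\,\mathrm{osc}(b_w)\le2^{-k}/8.$$

For $k\le i$ we have $\lambda N_aD_w\ge D_{wa}$. Indeed, in the first case the left side equals $\lambda^{k+1}(b_{wa}-\varepsilon)$. In the second case $b_{wa}\ge\varepsilon$, so both sides vanish.

Put $s=2^{-k}$ and $L_w=\varepsilon+s+D_w$. Then
$$\varepsilon\le L_{wa}\le L_w\le\varepsilon+9s/8.$$
Let $w$ now consist of the letters of the completed rounds, so $|w|\le i$. We claim the following invariant.

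- Before the current letter is chosen, $X,Y\ge L_w$.
- After letter $a$ is chosen, while some $c_{a'}$ is not low, $X\ge L_w$ and $Y\ge L_{wa}$.
- Once all $c_{a'}$ are low, $X,Y\ge L_{wa}$.

It holds initially, since $D_\emptyset\le b-\varepsilon$, and ticks preserve it. It remains to check that each offer of R5 and R6 is at least the required lower bound.

If the guard of the rule is nonzero, then $X,Y\ge\varepsilon$ shows that the offer is at least $\varepsilon+3s/2$, which suffices. If the guard of R6 is zero, then the bounds on $X$ and $Y$ coincide, and the offer is $Y_j$. If the guard of R5$(a,j)$ is zero, then the current letter is $a$, and $X\ge L_w$ because $r\ge2$. In this case the offer is at least
$$s/2+\varepsilon+\lambda(N_aD_w)[j]\ \ge\ L_{wa}[j].$$
This proves the invariant. Together with the proof of Observation 4.7, it shows that all entries and offers are nonnegative.

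The invariant gives $X_1\ge s\ge f$ in the first two phases, and $X_1\ge s/2=f$ in the third. Hence $e_{X_1}-e_f\in P(\Psi_{2i})$. Registers never increase, so $\langle\psi,q_v\rangle_\varepsilon=\psi_0[v]-\psi[v]\ge0$. The conditions for $0$ and $2|V|e_o$ are immediate. ∎

**Lemma 4.9 (P2).** *Under the same assumption, $\Lambda_\varepsilon\ge0$ on $S_i$.*

*Proof.* We show $S_j\subseteq C(P(\Psi_{2(i-j)}))$ by induction on $j\le i$. The case $j=0$ follows from Lemma 4.8.

For the step, put $k=2(i-j-1)$. Two points of $S_j$ lie in $C_\rho(P(\Psi_{k+2}))$ and $C_{\rho'}(P(\Psi_{k+2}))$ for some rules $\rho,\rho'$. Let $\Psi$ be the closure of $\Psi_k$ under applying these two rules. By Observation 4.7, any three consecutive ticks change three different registers. So two rules can cause at most two ticks, and
$$\Psi_k\subseteq\Psi\subseteq\Psi_{k+2}.$$
By Lemmas 4.8, 4.6 and 4.5, the set $C_\rho(P(\Psi))\cup C_{\rho'}(P(\Psi))$ is convex. It contains both points and lies in $C(P(\Psi_k))$. This completes the induction.

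Finally, $\Lambda_\varepsilon$ is nonnegative on $P(\Psi_0)$ and at all apexes, and it is affine on each fin. So it is nonnegative on $C(P(\Psi_0))\supseteq S_i$. ∎

#### 4.3.3 Finding points inside the hull

**Lemma 4.10.** *For every word $w$ of length $k\ge1$ there are $x\in E$ and $W\ge1$ such that $x/W\in\mathrm{conv}(S)$, $x[o]=0$, $x[t]\ge\lambda^{k-1}$, and*
$$\langle\psi_0,x\rangle_0\le\lambda^k\,\mathrm{val}(w),\qquad W\le M\,x[t],\qquad\sum_{v\in V}|x[v]|\le M\,x[t].$$

*Proof.* For each letter $a$ of $w$ in turn, list the rules
$$\text{R1},\quad\text{R2}(a),\quad\text{all R5}(a,\cdot),\quad\text{all R3}(a,\cdot),\quad\text{all R6},\quad\text{R4}.$$
Run this list from $\psi_0$ with $\varepsilon=0$, but *assign* each offer instead of taking a minimum. Each clock assignment lowers its register, and each data rule finds its guard equal to zero. By induction on $k$, the final state has $f=2^{-k}$ and $X=Y=2^{-k}+\lambda^kb_w$. Its form takes the value $\lambda^k\mathrm{val}(w)$ at $e_{X_1}-e_f$.

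Now start with $x=e_{X_1}-e_f$ and $W=1$, and process the list backwards. At the rule $\rho=(v,\sigma)$, put $\xi=\max(0,x[v])$ and replace
$$x\leftarrow x+\xi(\sigma-e_v),\qquad W\leftarrow W+\xi.$$
This either leaves $x/W$ unchanged or replaces it by $T_\rho(x/W)$. So $x/W$ stays in the hull. The data coordinates of $x$ stay nonnegative, because those of every $\sigma$ are.

Suppose that the rule took $\psi$ to $\psi'$ in the forward run, and that it takes $x$ to $x'$ in the backward run. Then
$$\langle\psi,x'\rangle_0-\langle\psi',x\rangle_0=(\xi-x[v])\,(\psi'[v]-\psi[v])\le0.$$
Indeed, the first factor is nonnegative and vanishes for data registers, while the second is negative for clock registers. Chaining these inequalities gives $\langle\psi_0,x\rangle_0\le\lambda^k\mathrm{val}(w)$ at the end.

We turn to the size bounds. Number the backward rounds $i=0,\dots,k-1$. At the start of round $i$, the $Y$-coordinates of $x$ vanish and the $X$-coordinates sum to $\lambda^i$. The rules R6 move this mass to $Y$. The rules R5 move it back, multiplied by $\lambda$, and add $\lambda^i$ to $x[t]$. So finally $x[t]=\sum_{i<k}\lambda^i$.

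We claim that the clock coordinates have $\ell_1$-norm at most $\kappa\lambda^i$ at the start of round $i$. This holds for $i=0$. The clock parts of the vectors $\sigma$ for R5 and R6 have norms at most $4r\lambda+4r$ and $6r$. So these rules add at most $\kappa\lambda^i$ to the norm. R2 and R4 each multiply it by at most $2r$, and R1 and R3 do not increase it. Throughout the round it is therefore at most $4r^2\cdot2\kappa\lambda^i=\kappa\lambda^{i+1}$, which proves the claim.

Round $i$ has $r+2$ clock rules, so it increases $W$ by at most $((r+2)\kappa\lambda+2)\lambda^i$. Hence $W\le M\,x[t]$. Also $\sum_v|x[v]|\le(\kappa+1)\lambda^k\le M\,x[t]$. ∎

Since $\mathrm{val}(\emptyset)>0$, this lemma gives **(P4)**.

**Lemma 4.11 (P3).** *For every nonempty $w$, the hull contains $z+\alpha^+e_o$ for some $0\le\alpha^+\le\max(0,\mathrm{val}(w))$.*

*Proof.* Take $x$ and $W$ from Lemma 4.10. Put $\theta=\tau/x[t]$ and $\alpha=\theta\langle\psi_0,x\rangle_0$, and let $\alpha^\pm=\max(0,\pm\alpha)$. Since $\theta\lambda^k\le\tau\lambda\le1$, we have $\alpha^+\le\max(0,\mathrm{val}(w))$. Comparing coordinates shows that
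$$z+\alpha^+e_o=\theta W\cdot\frac xW+\sum_{v\in V}\frac{1+\theta x[v]}{2|V|}\cdot2|V|q_v+\frac{\alpha^-}{2|V|}\cdot2|V|e_o .$$
Here $\theta W\le\frac1{10}$ and $\theta\sum_v|x[v]|\le\frac1{10}$, and hence $|\alpha|\le\frac15$. So the coefficients are nonnegative and sum to less than 1. Give the remaining weight to $0\in S$. The right side is then a Euclidean convex combination of points of $\mathrm{conv}(S)\cap E$, and so it lies in the hull. ∎

All four properties are now established, which completes the proofs of Theorems 1.2 and 1.3.

## 5 Discussion of the Remaining Cases

Our constants $n$ and $m$ come from a universal Turing machine and are large. By Observation 2.3 and its proof, the results persist for every larger number of leaves. We do not know the smallest $n$ for which membership is undecidable.

The reduction also needs one input point per fin, so it does not cover hulls of three trees.

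Finally, the hard instances depend on distinguishing distance zero from arbitrarily small positive distances, and Theorem 1.1 shows that this is unavoidable. Whether the distance to the hull can be approximated in polynomial time remains open.
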